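# Dynamically Corrected Gates under Control-Dependent Quantum Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dynamically corrected gates suppress decoherence with bounded controls, but errors carried by the controls themselves leave an accuracy floor. We remove this floor. Each control may couple the system to an unknown quantum bath through its own error operator of constant relative size, provided that single-qubit drives keep their axes. For a fixed number of qubits and a sufficiently weak always-on coupling, any gate then reaches error $\delta$ in time polylogarithmic in $1/\delta$. For general controllable systems, including those with drift and one-sided controls, we determine exactly which linear error models are correctable to all orders. Some correctable models require exponentially many pulses.

---

A quantum gate suffers two kinds of Hamiltonian error. Some are always present and can be outrun by faster control. Others are switched on by the control itself, as when a drive is miscalibrated, leaks onto a neighbor, or has an amplitude that depends on the state of nearby defects. These do not shrink with the gate time. The *dynamically corrected gates* (DCGs) of Khodjasteh and Viola [1,2] cancel the first kind to leading order with bounded controls, and their error per gate (EPG) levels off once the second kind dominates (Fig. 3 of Ref. [1]). We ask how to cancel both to any accuracy when both entangle the system with an unknown bath.

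Each kind has been treated to high order separately. Concatenated DCGs [3] reach order $N$ against a quantum bath. They assume perfect controls and take time exponential in $N$, a cost inherited by recent applications [4]. Composite pulses reach any order against classical amplitude errors, with no bath present [5,6]. The two methods do not simply nest: a composite pulse is exposed to the bath while it runs, and the pulse stretching of Ref. [3] leaves amplitude errors unchanged. General treatments of both kinds together are, to our knowledge, of leading order [7–9]. The closest, by Hao and Bukov [9], gives existence criteria for first-order robustness against static perturbations, uniform rescaling and selected waveforms.

We go beyond these results in three ways. Theorem 1 corrects noncommuting, operator-valued control errors of constant size together with decoherence, at a cost polynomial in the order. Theorem 2 gives a necessary and sufficient condition for correction to all orders. Theorem 3 shows that this condition alone does not guarantee efficiency. We use the polygon cancellation of Murota, Dai and Koczor [10], Fourier synthesis from ensemble control [11], and nested Uhrig decoupling [12,13], proving each in the form needed.

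## *Error and control assumptions.—*

Let $S$ consist of $n$ qubits and let $B$ be a bath. As in Ref. [1], the controls are $P_a\in\{X_i,Y_i,Z_iZ_j\}$. We allow each to carry an error:

$$
H(t)=H_e+\sum_a h_a(t)\hat P_a,\qquad \hat P_a=P_a\otimes I+E_a . \tag{1}
$$

Here $H_e$ and $E_a$ are unknown, bounded, time-independent Hermitian operators on $SB$. The term $H_e$ includes the bath Hamiltonian and is otherwise arbitrary. We assume

$$
\|E_a\|\le \tfrac18\ \text{ for all }a,\qquad [E_a,P_a\otimes I]=0\ \text{ for }P_a=X_i,Y_i. \tag{2}
$$

This covers amplitude noise $P_a\otimes D_a$ with mutually noncommuting bath operators $D_a$, crosstalk onto other qubits, and arbitrary errors on the two-qubit couplings. The systematic error in Ref. [1] is the case $E_a=\epsilon P_a$.

The inputs $h_a$ are piecewise constant and of either sign. They obey $|h_a|\le h_{\max}$ and are held for at least $\tau_{\min}$. Put $\tau=\max(\tau_{\min},1/h_{\max})$. For a target $U$ and a joint propagator $W$, define

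$$
\mathrm{EPG}=\inf_V\|W-U\otimes V\|,
$$

where $V$ ranges over bath unitaries.

**Theorem 1.** *Fix $n$. For every $U\in SU(2^n)$, $N\ge1$ and $0<\delta<1/2$, there is a control sequence, independent of $H_e$ and the $E_a$, whose duration $T$ and error satisfy*

$$
T=O\!\left(\tau N^{8n+2}\log^{c}(N/\delta)\right),\qquad 
\mathrm{EPG}\le\delta+\frac{6\,(T\|H_e\|)^{N+1}}{(N+1)!}
$$

*under (2). Here $c=O(n)$, and the implied constant in $T$ depends only on $n$.*

Suppose $\tau\|H_e\|\le\varepsilon$. Taking $\delta=2^{-N}$, with $N$ as large as $T\varepsilon\le\tau$ allows, gives

$$
\mathrm{EPG}\le\exp\!\left[-\Omega\!\left(\varepsilon^{-1/c'}\right)\right],\qquad c'=O(n),
$$

as $\varepsilon\to0$, even with control errors of $12.5\%$. The optimized bound for concatenated DCGs is $\exp[-\Theta(\log^2(1/\varepsilon))]$ and requires $E_a=0$ [3].

The proof first removes the $E_a$ in the unphysical limit of instantaneous pulses. It then absorbs those pulses into bounded controls and decouples $H_e$.

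## *Error cancellation on a polygon.—*

Products are written left to right in increasing index. The first lemma adapts the argument of Ref. [10] to products whose factors need not belong to a single family.

**Lemma 1.** *Let $M$ be even. Let $G_j(z,\psi)$, $j\in\mathbb Z_M$, be invertible power series in $z$ whose $z^k$ coefficients are trigonometric polynomials in $\psi$ of degree at most $k$. Call $b\in\mathbb Z_M$ a mirror if*

- *$G_{b-j}(z,-\psi)=G_j(z,\psi)^{-1}$ for all $j$, and*
- *$G_j(z,0)=G_j(z,\pi)=I$ whenever $2j=b$.*

*If there are $q$ mirrors, then for every $\theta$,*

$$
\Pi(z,\theta)\equiv\prod_{j=0}^{M-1}G_j(z,\theta+2\pi j/M)=I+O(z^q).
$$

*Proof.* If $\theta=-\pi b/M$ modulo $\pi$, the factors $j$ and $b-j$ are mutually inverse, and self-paired factors equal $I$. This pairing is a reflection of the $M$-gon. After a cyclic shift, which is a conjugation, the product therefore cancels from the middle outward. So $\Pi=I$ at $2q$ distinct angles. The $z^k$ coefficient of $\Pi-I$ has degree at most $k$ in $\theta$, and hence vanishes identically for $k<q$. ∎

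Take $M=2q$ and $G_j=F(z\sin^2(\psi/2))^{(-1)^j}$. Every odd $b$ is a mirror, and $\theta=0$ gives the identity of Ref. [10]:

$$
\prod_{j=1}^{2q-1}F\!\left(z\sin^2\tfrac{\pi j}{2q}\right)^{(-1)^{j+1}}=F(0)+O(z^q). \tag{3}
$$

That reference uses (3), with a continuously variable time step, to obtain product formulas of polylogarithmic length. We need polynomial dependence on the number of terms as well, so we prove a version along the same lines.

**Lemma 2.** *Let $w_1,\dots,w_m$ be real with $\sum|w_j|\le\Lambda$. There is a product of $\mathrm{poly}(m,\Lambda,\log(1/\delta))$ factors $e^{-itA_j}$, $|t|\le1$, that is within $\delta$ of $\exp(-i\sum w_jA_j)$ for all Hermitian $A_j$ of norm at most $2$.*

*Proof.* Fix an integer $\nu\ge2$. By splitting into $O(1+m\Lambda\nu)$ equal steps, we may assume $|w_j|\le1/[32m(2\nu+1)]$.

Let $A(\phi)$ have period $1$ and equal $mw_jA_j$ on the $j$th of $m$ equal subintervals. Its mean is $\langle A\rangle=\sum w_jA_j$. Let $\chi(t)\propto t^\nu(1-t)^\nu$ have unit integral on $[0,1]$. Then $\chi\le2\nu+1$ and $\|\chi A\|\le1/16$. For $0<s\le 1$, the propagator $F(s)$ of $\chi(t)A(t/s)$ over $[0,1]$ is a product of $O(m/s)$ permitted factors. So is its inverse.

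We approximate $F$ by a polynomial in $s$. Let $\langle\cdot\rangle$ denote the mean over $\phi$. Let $\mathcal J$ denote the zero-mean antiderivative in $\phi$, which is a contraction in the supremum norm. Set $Y_0=I$ and, for $1\le k\le\nu$,

$$
f_k=-i\chi AY_{k-1},\qquad 
Y_k=\int_0^t\langle f_k\rangle\,dt'+\sum_{r\ge0}(-1)^rs^{r+1}\partial_t^r\mathcal J^{r+1}\big(f_k-\langle f_k\rangle\big).
$$

These are polynomials in $s$ and $t$, of degree at most $3\nu^2$ in $t$. They satisfy $(\partial_t+s^{-1}\partial_\phi)Y_k=f_k$.

By Markov's inequality on $[0,1]$, each $\partial_t$ multiplies the supremum norm by at most $18\nu^4$. For complex $|s|\le\rho\equiv1/(36\nu^4)$, the $r$th summand thus has norm at most $2\rho\,2^{-r}\|f_k\|$. Hence $\|Y_k\|\le2\|f_k\|\le8^{-k}$. At $t=0$ and $t=1$, the summands with $r<\nu$ vanish because $\chi$ has zeros of order $\nu$.

For real $0<s\le\rho$, the function $y(t)=\sum_kY_k(t,t/s)$ therefore solves the Schrödinger equation for $F(s)$ with residual at most $8^{-\nu}$. Its end values are

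$$
y(0)=I+O(2^{-\nu}),\qquad y(1)=\tilde F(s)+O(2^{-\nu}),\qquad 
\tilde F(s)\equiv I+\sum_{k=1}^{\nu}\int_0^1\langle f_k\rangle\,dt .
$$

Duhamel's formula gives $F(s)=\tilde F(s)+O(2^{-\nu})$. Moreover, $\|\tilde F-I\|\le1/14$ on $|s|\le\rho$, and $\tilde F(0)$ is the degree-$\nu$ Taylor polynomial of $e^{-i\langle A\rangle}$.

Apply (3) to $\tilde F$ with $q=\nu$. The remainder is analytic and bounded by $2(14/13)^{2\nu}$ on $|z|\le\rho$. By the Schwarz lemma it is $O(2^{-\nu})$ at $z=\rho/4$. Replacing each $\tilde F$ by $F$ costs $O(\nu2^{-\nu}(14/13)^{2\nu})$, which is exponentially small. Every argument of $F$ is at least $\rho/(4\nu^2)$, so a step has $O(m\nu^7)$ factors. Choose $\nu=O(\log(2+m\Lambda/\delta))$ large enough to cover all steps. ∎

## *Removing control-dependent errors.—*

A *word* is a product of faulty instantaneous pulses $e^{-i\theta\hat P_a}$ with $|\theta|\le1$. Its length is the number of pulses. The inverse of a word is a word.

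**Lemma 3.** *For each $U\in SU(2^n)$ there is a word of length $O(\log^c(1/\delta))$, with $c=O(n)$, that is within $\delta$ of $U\otimes I$ for all errors obeying (2).*

*Proof.* Call a Hermitian operator $O$, which may depend on the errors, *accessible* if for every $\nu$ it lies within $e^{-\Omega(\nu)}$ of a sum

$$
\sum_jw_j\,g_j\hat P_ag_j^\dagger .
$$

The real weights $w_j$ and the words $g_j$ must not depend on the errors. The number of terms, $\sum|w_j|$, and the word lengths must be polynomial in $\nu$.

Apply Lemma 2 with $A_j=g_j\hat P_ag_j^\dagger$. It shows that if $O$ is accessible and $|\theta|\le\pi$, then $e^{-i\theta O}$ is within $\delta$ of a word of polylogarithmic length. Every $U$ is a product of boundedly many rotations $e^{-i\theta P_a}$, so it suffices to show that each $P_a\otimes I$ is accessible.

*(i) Ideal single-qubit Clifford conjugations preserve accessibility.* Let $P_a$ be $X_i$ or $Y_i$. Let $\mathcal C$ and $\mathcal R$ denote conjugation by $e^{-i\pi\hat P_a/4}$ and $e^{-i\pi P_a/4}$. By (2),

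$$
\mathcal C=\mathcal Re^{\mathcal A},\qquad \mathcal A=-\tfrac{i\pi}4[E_a,\,\cdot\,],
$$

and the two factors commute. Since $\mathcal R^4$ is the identity,

$$
\mathcal T\equiv\tfrac12(\mathcal C^4-\mathcal C^{-4})=\sinh4\mathcal A,\qquad 
\|\mathcal T\|\le\sinh\tfrac\pi4<0.87 .
$$

The function $\exp(-\tfrac14\operatorname{arsinh}x)=\sum_k\beta_kx^k$ is analytic and bounded by $2$ in the unit disc. Its coefficients are real, with $|\beta_k|\le2$. Evaluating it at $\mathcal T$ gives $e^{-\mathcal A}$, so

$$
\mathcal R=\mathcal C\sum_{k\ge0}\beta_k\mathcal T^k. \tag{4}
$$

Truncation at $k=\nu$ has error $O(0.87^\nu)$. It leaves a real combination of powers $\mathcal C^j$, $|j|\le4\nu+1$, with total weight $O(\nu)$. Thus $\mathcal R$ preserves accessibility. These maps generate all single-qubit Clifford conjugations.

*(ii) Only an amplitude error survives.* Fix any control $P=P_a$. Average $\pm\sigma\hat P_a\sigma$ over all Pauli strings $\sigma$, with the sign $+$ if $\sigma$ commutes with $P$ and $-$ otherwise. The result is $P\otimes(I+D)$, where $D$ is Hermitian and $\|D\|\le1/8$. By (i) it is accessible. So is $R\otimes(I+D)$, where $R$ is a Pauli string that anticommutes with $P$ and is obtained from it by a single-qubit Clifford gate.

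*(iii) The amplitude error can be divided out.* Let $\mathcal K$ be the average of the two conjugations by $\exp[\pm\tfrac{i\pi}4R\otimes(I+D)]$. For any function $f$,

$$
\mathcal K\big(P\otimes f(D)\big)=P\otimes y\,f(D),\qquad y=-\sin(\pi D/2),\quad\|y\|<\tfrac15 .
$$

We have $(I+D)^{-1}=(I-\tfrac2\pi\arcsin y)^{-1}=\sum_k\gamma_ky^k$. The Taylor coefficients of $\tfrac2\pi\arcsin$ are nonnegative and sum to one, so $0\le\gamma_k\le1$ by induction. Hence

$$
P\otimes I=\sum_{k\ge0}\gamma_k\,\mathcal K^k\big(P\otimes(I+D)\big). \tag{5}
$$

Truncation at $k=\nu$ has error $O(5^{-\nu})$ and total weight $O(\nu)$. By (ii) and Lemma 2, each conjugating unitary is within $e^{-\nu}$ of a word of length polynomial in $\nu$. So $P\otimes I$ is accessible.

Each term uses (4) only $O(n)$ times, and Lemma 2 is nested twice. This gives $c=O(n)$. ∎

## *Dynamically corrected gates.—*

We now restore $H_e$. A *schedule* is a product

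$$
F(s)=\prod_j\exp\!\big[-i(\theta_j\hat P_{a_j}+s\,r_jH_e)\big],\qquad|\theta_j|\le1,\quad r_j\ge1,
$$

with length $|F|=\sum r_j$. At $s=\tau$ it is an admissible control sequence of duration $\tau|F|$. Every word equals $F(0)$ for a schedule of the same length.

Products of schedules are schedules, and so are stretches $F(\sigma s)$ with $\sigma\ge1$. So is the reverse

$$
\bar F(s)\equiv F(-s)^{-1},
$$

obtained by reversing the order and negating each $\theta_j$.

Write $F\simeq F'$ if the Taylor series in $s$ agree through order $N$ for all $H_e$ and $E_a$. We also use this notation when instantaneous unitaries are inserted, counting them as having zero length. Setting $H_e=I$ shows that $\simeq$ preserves length. For real $s$, the Dyson expansion bounds the Taylor remainder of any such product by

$$
(|s|\,|F|\,\|H_e\|)^{N+1}/(N+1)!\,. \tag{6}
$$

The next lemma finds a single block that absorbs every instantaneous pulse we shall need. Sinusoidally varying pulse durations appear in Ref. [14], where the pulses must themselves be corrected to high order. No such requirement arises here.

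**Lemma 4.** *Let $g_0,\dots,g_k$ be words of length at most $L$. There is a schedule $A$ with $|A|\le[9(N+2)^2]^{k+1}L$ such that, for every $h=g_0^{e_0}\cdots g_k^{e_k}$ with $e_i\in\{0,1\}$, we have $hA\simeq A_h$ for some schedule $A_h$.*

*Proof.* Start from the empty schedule, and suppose $A$ works for $g_0,\dots,g_{k-1}$. Put $C=A\bar A$, so that $\bar C=C$ and $C(0)=I$. Choose a schedule $F$ with $F(0)=g_k$ and $|F|\le L$.

Let $p\in\{N+1,N+2\}$ be odd and let $M=6p$. Define $F_j$ by repeating the pattern

$$
(F_0,\dots,F_5)=(F,\,C,\,\bar F,\,C,\,C,\,C).
$$

Apply Lemma 1 with $G_j=F_j(z\sin\psi)$. Each $b\equiv2\pmod6$ is a mirror: it exchanges $F$ with $\bar F$, and its fixed positions carry $C$. There are $p>N$ such mirrors.

At $\theta=0$, factor $0$ is $g_k$ and factor $3p$ is $C(0)=I$. Setting $s=z\sin(2\pi/M)$, we obtain $g_kW_1W_2^{-1}\simeq I$, where

$$
W_1=\prod_{j=1}^{3p-1}F_j(\sigma_js),\qquad 
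W_2=\prod_{j=1}^{3p-1}\bar F_{-j}(\sigma_js),\qquad 
\sigma_j=\frac{\sin(2\pi j/M)}{\sin(2\pi/M)}\in[1,\tfrac{3p}2].
$$

Both are schedules, and both have leftmost factor $C(s)=A(s)\bar A(s)$. For any product $h$ of the earlier words, $hW_1$ and $hg_kW_1\simeq hW_2$ are therefore equivalent to schedules. Take $W_1$ as the new $A$. Its length is at most $9p^2\max(|A|,L)$. ∎

*Proof of Theorem 1.* List $X_1,Y_1,\dots,X_n,Y_n$ as $P_1,\dots,P_{2n}$. By Lemma 3, choose words $g_0,g_1,\dots,g_{2n}$ within $\delta'$ of $U,-iP_1,\dots,-iP_{2n}$. Take $A$ from Lemma 4 and put $Q=A\bar A$. For any two products $h,h'$ covered by that lemma,

$$
hQh'^{-1}\simeq A_h\bar A_{h'}. \tag{7}
$$

Next, form the nested Uhrig sequence [12,13] with ideal pulses, using $Q$ in place of free evolution. Let $q\in\{N+1,N+2\}$ be odd, set $Q_0=Q$, and define

$$
Q_k(s)=\prod_{j=0}^{q-1}P_k^j\,Q_{k-1}(\mu_js)\,P_k^j,\qquad 
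\mu_j=\frac{\sin[(2j+1)\pi/2q]}{\sin(\pi/2q)}\in[1,q].
$$

The product is palindromic, so $\bar Q_k=Q_k$ and $Q_k(0)=I$ by induction.

Apply Lemma 1 with $M=2q$ and $G_j=P_k^jQ_{k-1}(z\sin\psi)P_k^j$. Every even $b$ is a mirror. At $\theta=\pi/2q$ and $s=z\sin(\pi/2q)$, the polygon product is $Q_kP_kQ_k^{-1}P_k$. Thus $P_kQ_kP_k\simeq Q_k$. Pauli conjugations commute with one another, so later layers preserve this relation. Consequently $Q_{2n}$ is equivalent to its Pauli average, which has the form $I\otimes V'(s)$.

Written out, $Q_{2n}$ consists of $q^{2n}$ blocks $\sigma Q(\mu s)\sigma$, with $\mu\ge1$ and $\sigma$ a Pauli string. The leftmost block has $\sigma=I$. In $UQ_{2n}$, make two replacements:

1. Replace $U$ by $g_0$. Replace each Pauli conjugation by conjugation with the corresponding ordered product of $g_1,\dots,g_{2n}$.
2. Replace each resulting block by its schedule (7), using $h=g_0$ and $h'=I$ for the leftmost block.

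This produces a schedule $W$, and $W(\tau)$ is the desired gate.

Put $T=\tau|W|$ and $x=(T\|H_e\|)^{N+1}/(N+1)!$. At $s=\tau$, the first replacement changes the product by at most $(4nq^{2n}+1)\delta'$. By (6), the second changes it by at most $2x$, and $\|Q_{2n}-I\otimes V'\|\le2x$. If $2x<1$, then $V'$ is within $2x$ of its unitary polar factor. If $2x\ge1$, the claimed bound is trivial.

Choosing $\delta'=\delta/(5nq^{2n})$ gives $\mathrm{EPG}\le\delta+6x$. Finally, $|W|\le2q^{4n}|A|=O(N^{8n+2}\log^c(1/\delta'))$. ∎

## *Correctable error models.—*

We now drop the assumptions of Pauli controls, sign reversal and adjustable amplitude. Let $S$ have dimension $d\ge2$. The controller has finitely many settings $u$, each of which may be held for any time $t\ge\tau_{\min}$. In setting $u$,

$$
H(u)=H_c(u)\otimes I+\sum_\alpha S_\alpha(u)\otimes B_\alpha+I\otimes H_B(u). \tag{8}
$$

The known operators $H_c(u)$ and $S_\alpha(u)$ are traceless and Hermitian. The $iH_c(u)$ generate $\mathfrak{su}(d)$, and any drift is included in them. The functions $u\mapsto S_\alpha(u)$ are linearly independent, with real span $\mathcal E$. The bath operators $B_\alpha$ and $H_B(u)$ are unknown.

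Treat these bath operators as free noncommuting variables of degree one. A sequence is an *order-$N$ DCG* for $U$ if its propagator equals $U\otimes V$ through degree $N$, where $V$ is a series with constant term $I$. By the Dyson bound, its EPG is then $O(\varepsilon^{N+1})$ for every bath whose operators have norm at most $\varepsilon$.

Call the model *rigid* if no nonzero element of $\mathcal E$ has the form

$$
u\mapsto i[K,H_c(u)]
$$

with $K$ Hermitian. Such an element is a change of basis, the gauge freedom familiar from self-consistent tomography [15].

**Theorem 2.** *The following are equivalent:*

*(a) every $U\in SU(d)$ has a first-order DCG;*

*(b) the model is rigid;*

*(c) every $U\in SU(d)$ has DCGs of all orders.*

*Proof.* Clearly (c) implies (a).

Suppose $\sum\lambda_\alpha S_\alpha(u)=i[K,H_c(u)]$ is nonzero. Take $B_\alpha=\varepsilon\lambda_\alpha$ and $H_B=0$. Any sequence for $U$ then produces $e^{i\varepsilon K}Ue^{-i\varepsilon K}+O(\varepsilon^2)$. Its first-order error $U^\dagger KU-K$ is traceless, and is nonzero for some $U$. So (a) implies (b).

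Now assume (b), fix $N\ge1$, and discard all terms of degree above $N$. Let $\mathcal S$ be the semigroup of admissible propagators.

*(i) Ideal gates lie in the group generated by $\mathcal S$.* This group contains $e^{-itH(u)}$ for all real $t$. It is therefore the connected Lie group whose algebra $\mathfrak l$ is generated by the $iH(u)$ [16]. Let $\mathfrak m\supseteq\mathfrak l$ be generated by

$$
\mathfrak m_0=\mathfrak{su}(d)\otimes I,\qquad 
\mathfrak m_1=\operatorname{span}_{\mathbb R}\{x\otimes B_\alpha,\ iI\otimes H_B(u):x\in\mathfrak{su}(d)\}.
$$

We claim $\mathfrak l=\mathfrak m$.

First discard degrees two and higher. Since $\mathfrak l$ projects onto $\mathfrak m_0$, the space $\mathfrak l\cap\mathfrak m_1$ is an $\mathfrak{su}(d)$ submodule of $\mathfrak m_1$. If it is proper, it is annihilated by a nonzero equivariant map $\pi$ from $\mathfrak m_1$ to the trivial or the adjoint representation. For $x+y\in\mathfrak l$ with $x\in\mathfrak m_0$ and $y\in\mathfrak m_1$, the value $\pi(y)$ depends only on $x$. Closure under brackets makes $x\mapsto\pi(y)$ a 1-cocycle. By Whitehead's lemma it is a coboundary.

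In the trivial case this cocycle is zero. Applying it to $iH(u)$ gives $\pi(iI\otimes H_B(u))=0$ for every $u$, and hence $\pi=0$, a contradiction. In the adjoint case, Schur's lemma gives $\pi(x\otimes B_\alpha)=\lambda_\alpha x$ with real $\lambda\ne0$. Applying the coboundary to $iH(u)$ gives $\sum\lambda_\alpha S_\alpha(u)=i[K,H_c(u)]$ for some Hermitian $K$, contradicting rigidity.

Thus $\mathfrak l$ contains every element of $\mathfrak m_1$ up to terms of higher degree. For $k\ge1$, the degree-$k$ part of $\mathfrak m$ is spanned by brackets of $k$ elements of $\mathfrak m_1$. Descending induction from $k=N$ puts all these parts in $\mathfrak l$, and then $\mathfrak m_0\subset\mathfrak l$.

*(ii) Every $U$ is the degree-zero part of an element of $\mathcal S$.* For suitable settings $u_j$, the analytic map $(t_j)\mapsto\prod_je^{-it_jH_c(u_j)}$ has full rank somewhere [16]. It therefore has full rank at a point where every $t_j>\tau_{\min}$. So the degree-zero parts form a subsemigroup of $SU(d)$ containing an open set $\mathcal O$. Its closure is a compact subgroup with interior, hence all of $SU(d)$. The semigroup thus meets $U\mathcal O^{-1}$, and so contains $U$.

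*(iii) Inverses can be absorbed.* Let $x_0,y_0\in\mathcal S$ have degree-zero part $I$. Following Mal'cev [17], set $x_{k+1}=x_ky_k$ and $y_{k+1}=y_kx_k$. Since

$$
x_{k+1}-y_{k+1}=[x_k-y_k,\ y_k-I],
$$

the difference gains a degree at every step, and $x_N=y_N$. Padding with (ii), we see that any two elements of $\mathcal S$ have a common right multiple and a common left multiple.

Every $y^{-1}x$ with $x,y\in\mathcal S$ can therefore be rewritten as $y'x'^{-1}$ with $x',y'\in\mathcal S$. It follows that each element $h$ of the generated group satisfies $hv\in\mathcal S$ for some $v\in\mathcal S$. A common right multiple gives a single $v$ for finitely many $h$. Likewise there is a single $v'\in\mathcal S$ with $v'h^{-1}\in\mathcal S$ for all of them.

Apply this to $U$ and to the $d^2$ Weyl operators $\Gamma$, with phases chosen in $SU(d)$. Set $Q=vv_0v'$, where (ii) supplies $v_0$ making the degree-zero part $I$. Then $UQ$ and all $hQh^{-1}$, $h\in\Gamma$, belong to $\mathcal S$.

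*(iv) Decoupling.* Use concatenated decoupling [18]: put $Q_0=Q$ and $Q_{k+1}=\prod_{h\in\Gamma}hQ_kh^{-1}$, with $h=I$ leftmost. Suppose $Q_k=I\otimes V+\Delta$, where $\Delta$ starts at degree $k+1$. Through degree $k+1$,

$$
Q_{k+1}=I\otimes V^{d^2}+\sum_{h\in\Gamma}h\Delta h^{-1},
$$

which acts trivially on $S$. Hence $UQ_N$ is an order-$N$ DCG. It is a product of the admissible blocks in (iii). ∎

Two cases are worth noting. If $\mathcal E$ consists of all errors independent of $u$, rigidity says that only scalars commute with all differences $H_c(u)-H_c(u')$. This is the first-order criterion of Ref. [9], which therefore holds at all orders and for quantum baths.

Second, take an idle setting and one fixed positive amplitude for each $P_a$. Allow an arbitrary static error, plus control errors obeying the commutation condition in (2). For a change of basis in this model, the idle setting forces the static error to vanish. Then $[[K,P_a],P_a]=0$ for all $X_i,Y_i$, so $K$ is scalar and the model is rigid. Arbitrary-order DCGs thus need neither stretched nor sign-reversed pulses.

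## *Resource requirements.—*

Theorem 2 asserts no bound on length. No polynomial bound is possible in that generality.

**Theorem 3.** *There is a rigid single-qubit model (8) in which every order-$N$ DCG for $U=iX$ has at least $2^{\lfloor(N-1)/2\rfloor}$ segments.*

*Proof.* We use Nisan's rank method for noncommutative polynomials [19]. Take four settings $u=1,\dots,4$ with $H_c=0$ and arbitrary errors $\sum_{P=X,Y,Z}P\otimes B_{P,u}$. Take two more with $H_c=P\in\{X,Y\}$ and error $i[K,P]$, where

$$
K=X\otimes B_{Z,1}+Y\otimes B_{Z,2}+Z\otimes(B_{X,3}+B_{Y,4}). \tag{9}
$$

A change of basis vanishes on the first four settings. By (9) it then vanishes on all six, so the model is rigid.

The DCG property is a formal identity. It survives substitution of any series without constant term for the bath operators. Introduce free variables $c_1,\dots,c_4,\kappa$, and discard monomials containing $\kappa$ twice. Define auxiliary Hamiltonians $H'=X$ and $H'=Y$ on the two driven settings, and

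$$
H'(u)=I\otimes c_u\quad(u=1,2,4),\qquad H'(3)=I\otimes c_3+X\otimes\kappa .
$$

Let $K=\sum_PP\otimes K_P$ be the series determined by

$$
K_X=i[K_Z,c_1],\qquad K_Y=i[K_Z,c_2],\qquad K_Z=\kappa+i[K_X,c_3]+i[K_Y,c_4].
$$

Put $H=(I+iK)H'(I-iK)$. On the first four settings, $H_B(u)=c_u$ and $B_{P,u}=i[K_P,c_u]$, with an additional $\kappa$ in $B_{X,3}$. The three equations above say exactly that (9) holds. So $H$ is an instance of the model.

An order-$N$ DCG, evaluated on $H'$, therefore has a propagator $W'$ satisfying

$$
U^{-1}W'=(I-iXKX)(I\otimes V)(I+iK)
$$

through degree $N$. The $Z$ component of the right side is $i(K_ZV_0+V_0K_Z)$, where $V_0=V|_{\kappa=0}$.

Let $m=\lfloor(N-1)/2\rfloor$. Arrange the coefficients of $v\kappa w$ in this component as a matrix, indexed by $v\in\{c_1,c_2\}^m$ and $w\in\{c_3,c_4\}^m$. We have

$$
K_Z=\kappa-[[K_Z,c_1],c_3]-[[K_Z,c_2],c_4].
$$

The monomials of $K_Z$ having only $c_1,c_2$ to the left of $\kappa$ and only $c_3,c_4$ to its right are thus

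$$
c_{i_k}\cdots c_{i_1}\,\kappa\,c_{i_1+2}\cdots c_{i_k+2},\qquad i_j\in\{1,2\},
$$

each with coefficient one. Their two sides have equal length, so only the constant term of $V_0$ contributes to our matrix. The matrix is $2i$ times a permutation matrix and has rank $2^m$.

On the other hand, the part of $W'$ linear in $\kappa$ is a sum over segments in setting $3$. A segment of duration $t$ contributes

$$
-i\int_0^t W_L\,e^{-i(t-t')c_3}(X\otimes\kappa)\,e^{-it'c_3}\,W_R\,dt',
$$

where $W_L$ and $W_R$ are each a system unitary tensored with a series in the $c_u$. Since $v$ contains no $c_3$, only the constant term of the left exponential matters. The coefficient of $v\kappa w$ therefore factors into a function of $v$ times a function of $w$. Each segment contributes rank at most one, so there are at least $2^m$ segments. ∎

## *Discussion.—*

Errors that scale with the control need not limit dynamical error correction, even when they are of constant size and entangle the system with a quantum bath. If single-qubit drives keep their axes, these errors and ordinary decoherence can be suppressed together in time polylogarithmic in the inverse error. For general linear models, the only obstruction to correcting every gate is an unknown change of basis, and it already appears at first order. Efficiency requires further structure.

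The results are asymptotic. We have not optimized constants, the exponent in Theorem 1 grows with $n$, and we claim no advantage at low order. The bath operators must be bounded, and Theorem 1 assumes that errors are linear in the control amplitude. Theorem 2 covers nonlinear responses, but gives no length bound. It remains open whether every rigid model admits DCGs of length $2^{O(N)}$, which would match the growth in Theorem 3.
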